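# Resultants and Determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Exact determinantal formulas for resultants are usually built from rank one sheaves with little cohomology. We prove a converse. Under mild hypotheses on a normal projective variety, every matrix of size greater than one that is homogeneous in each equation and has the resultant as its determinant arises from such a sheaf. For toric varieties this yields a finite combinatorial list of all the formulas. We deduce that the high multiples of a lattice polytope have formulas of Sylvester or Bézout type if and only if the polytope is a parallelepiped.*

## §0. Introduction

Sylvester and Bézout wrote the resultant of two binary forms as a single determinant. To what extent this can be done in several variables is a basic problem of elimination theory. Sturmfels and Zelevinsky [SZ] and Weyman and Zelevinsky [WZ] found formulas on products of projective spaces. Cattani, Dickenstein and Sturmfels [CDS, §2] expressed sparse resultants through a complex involving the toric Jacobian, and listed cases in which it reduces to one matrix. Eisenbud and Schreyer [ES] showed that each *weakly Ulrich* sheaf of rank one gives a formula for the Chow form of its support. With this tool Khetan [Kh] treated all unmixed sparse systems in three variables and raised the problem of classification in higher dimensions.

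These constructions give sufficient conditions. When no suitable sheaf exists, they leave open whether some other matrix works. Our first main result (Theorems 1.2 and 1.3) recovers the sheaf from the matrix, using only homogeneity and the value of the determinant. For sparse resultants it gives all formulas by a finite test (Theorem 4.1). Our second main result (Theorem 4.2) shows that, for large Newton polytopes of a fixed shape, formulas of Sylvester or Bézout type exist only for parallelepipeds. We also prove, for matrices homogeneous in each equation, the conjecture of [SZ] on Sylvester formulas for multihomogeneous systems.

The closest earlier converses known to us assume more about the matrix. Dickenstein and Emiris [DE] proved the conjecture of [SZ] for formulas that are already known to come from line bundles. Kummer and Shamovich [KS] identified Ulrich sheaves with determinantal representations that are linear in Plücker coordinates and satisfy an admissibility condition. Our starting point is the classical link between determinants and Cohen–Macaulay modules [E], [Be].

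As an example, take three generic polynomials of the form
$$f=a_0+a_1x+a_2x^2+a_3x^3+a_4x^4+(a_5+a_6x+a_7x^2)\,y+a_8y^2. \tag{0.1}$$
Their resultant has degree $24$. They are sections of $\mathcal O(4)$ on the weighted plane $\mathbf P(1,1,2)$, where $H^1(\mathcal O(a))=0$ and $H^2(\mathcal O(a))$ is dual to $H^0(\mathcal O(-a-4))$. The sheaf $\mathcal O(a)$ passes the test (1.4) below exactly when $1\le a\le7$. By Theorem 4.1 there are therefore seven formulas of size greater than one, up to row and column operations. Their sizes $h^0(\mathcal O(a))+3h^0(\mathcal O(4-a))$ are
$$20,\ 16,\ 12,\ 12,\ 12,\ 16,\ 20. \tag{0.2}$$
In particular there is no Sylvester formula, which would have size $24$, and no Bézout formula, which would have size $8$. The square $[0,2]^2$ has the same area and the same number of lattice points, and it has both.

The main difficulty is that the resultant hypersurface crosses itself along the systems with two common zeros. The cokernel of a matrix may identify the two sheets by a rational function. To exclude this we fix all equations but one. The hypersurface then becomes an arrangement of hyperplanes with full Galois symmetry, and in §2 we classify the symmetric rank one Cohen–Macaulay modules on it. The converse theorems are stated in §1 and proved in §3. Sparse resultants are treated in §4.

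## §1. Determinantal formulas and rank one sheaves

Let $X$ be a normal complex projective variety of dimension $n\ge2$. Fix line bundles $\mathcal L_0,\dots,\mathcal L_n$ and very ample subspaces $V_i\subseteq H^0(X,\mathcal L_i)$. Put $\mathbf A=V_0\times\dots\times V_n$ and $N=\dim\mathbf A$. The coordinate ring $A$ of $\mathbf A$ is graded by $\mathbf Z^{n+1}$. The incidence variety
$$Y=\{(F,x)\in\mathbf A\times X\ :\ F_0(x)=\dots=F_n(x)=0\}$$
is a vector bundle $p:Y\to X$. Its other projection $\pi$ has as its image an irreducible hypersurface $Z\subset \mathbf A$, whose equation is the *resultant* $\mathcal R$; see [GKZ, §3.3]. In the *unmixed* case all $V_i$ equal one space $V$, and $\mathcal R$ is the Chow form of $X\subset\mathbf P(V^*)$.

Let $K$ be the function field of $V_1\times\dots\times V_n$. The generic sections $F_1,\dots,F_n$ have $\delta=\mathcal L_1\cdots\mathcal L_n$ distinct zeros $\xi_1,\dots,\xi_\delta\in X(\overline K)$. Evaluation at $\xi_i$ is a linear form $\ell_i$ in the coefficients of $F_0$. Since $\mathcal R$ is irreducible, it is squarefree over $\overline K$. Hence, up to a factor in $\overline K^*$,
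$$\mathcal R=\ell_1\ell_2\cdots\ell_\delta. \tag{1.1}$$

The uniform position theorem [ACGH, §III.1], applied to the curve $F_2=\dots=F_n=0$, shows that $\mathrm{Gal}(\overline K/K)$ induces every permutation of the $\xi_i$. Consequently, if the $\ell_i$ span a space of dimension $c+1$, then any $c+1$ of them are linearly independent. In the unmixed case $c$ and $\delta$ are the codimension and the degree of $X$. We shall assume
$$c\ge3\qquad\text{and}\qquad\delta\le10^{2^{s}},\quad\text{where } s=\lfloor c/2\rfloor-1. \tag{1.2}$$

A *determinantal formula* is a homogeneous map $\Phi:W_1\to W_0$ of $\mathbf Z^{n+1}$-graded free $A$-modules of equal rank whose determinant is a nonzero constant multiple of $\mathcal R$. Nonzero constant entries can be removed by row and column operations, so we assume that there are none. Then $\Phi$ is the minimal free resolution of its cokernel. Two formulas are *equivalent* if they differ by homogeneous changes of bases and a shift of the grading.

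For $I\subseteq\{0,\dots,n\}$ put $\mathcal L_I=\bigotimes_{i\in I}\mathcal L_i$ and $e_I=\sum_{i\in I}e_i\in\mathbf Z^{n+1}$. For a Weil divisor $D$ on $X$ put
$$W_\nu(D)=\bigoplus_I H^{|I|-\nu}\bigl(X,\mathcal O(D)\otimes\mathcal L_I^{-1}\bigr)\otimes A(-e_I). \tag{1.3}$$
We call $D$ *determinantal* if, for all $I$,
$$H^q\bigl(X,\mathcal O(D)\otimes\mathcal L_I^{-1}\bigr)=0\quad\text{unless } q=|I| \text{ or } q=|I|-1. \tag{1.4}$$
The following construction is well known; see [WZ], [ES].

**Proposition 1.1.** *The modules (1.3) are the terms of a minimal complex whose homology at $W_{-q}(D)$ is $H^q(Y,p^*\mathcal O(D))$. If $D$ is determinantal, this complex is a determinantal formula $\Phi_D$.*

**Proof:** The Koszul complex of $F_0,\dots,F_n$ on $\mathbf A\times X$, tensored with $\mathcal O(D)$, resolves $p^*\mathcal O(D)$. Its total Čech complex for an affine cover of $X$ is a bounded complex of graded free $A$-modules. The terms of the minimal summand are read off from the homology at $F=0$. There the Koszul differentials vanish, which gives (1.3).

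By (1.1), $\pi:Y\to Z$ is birational. So $H^0(Y,p^*\mathcal O(D))$ is supported on $Z$ and has length one at its generic point. This gives the determinant. ◇

We now state the converse.

**Theorem 1.2.** *Assume (1.2). Let $\Phi$ be a determinantal formula such that $\Phi(0,F_1,\dots,F_n)$ has corank at least two for generic $F_1,\dots,F_n$. Then $\Phi$ is equivalent to $\Phi_D$ for a determinantal divisor $D$, and the class of $D$ is unique.*

The corank in question equals $\delta$ for every $\Phi_D$. It equals one for the $1\times1$ matrix $(\mathcal R)$. In the unmixed case this matrix is usually the only exception. Consider the following condition:

(1.5) *For each prime divisor $E\subset X$, the line through two general points of $E$ meets $X$, as a scheme, in just those two points.*

**Theorem 1.3.** *In the unmixed case, assume (1.2) and (1.5). Then $D\mapsto\Phi_D$ is a bijection between determinantal divisor classes and equivalence classes of determinantal formulas of size greater than one.*

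**Lemma 1.4.** *Conditions (1.2) and (1.5) hold if $X$ has codimension at least three, its ideal is generated by quadrics, and it contains no linear space of dimension $n-1$.*

**Proof:** Since $X$ is a component of an intersection of $c$ quadrics, $\delta\le2^c$. This implies (1.2).

If (1.5) fails for $E$, then all secants of $E$ lie in $X$. As $E$ is not linear, the cone over $E$ from a general point of $E$ has dimension $n$, so it equals $X$. The vertex of $X$ is then a linear space containing $E$. Its dimension is at least $n$, so $X$ is linear, a contradiction. ◇

**Remarks.**

**i)** Condition (1.5) cannot be dropped. If a surface $X$ contains a line, then $\mathcal R$ lies in the ideal of maximal minors of the $3\times2$ matrix obtained by restricting $F_0,F_1,F_2$ to that line. Adding one column gives a $3\times3$ formula, whereas each $\Phi_D$ has size at least $\delta$.

**ii)** We do not know whether the bound on $\delta$ in (1.2) is needed. Our results concern $\mathcal R$ itself and do not classify formulas for its higher powers.

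## §2. Cohen–Macaulay modules on hyperplane arrangements

Let $S$ be a standard graded polynomial ring in $m$ variables over an infinite field. Let $\ell_1,\dots,\ell_\delta$ be linear forms, with $\delta\ge4$, any four of which are independent. Write $S_i=S/(\ell_i)$ and $S_{ij}=S/(\ell_i,\ell_j)$.

A *symmetric module* is a finitely generated graded $S$-module $M$ with the following properties:

- It is Cohen–Macaulay of codimension one, is annihilated by $\ell_1\cdots\ell_\delta$, and has rank one on each hyperplane.
- Some group acts compatibly on the graded ring $S$ and on the graded module $M$, and induces every permutation of the ideals $(\ell_i)$. The action need not fix the ground field.

**Proposition 2.1.** *Let $s\ge0$ and $2s+3\le\delta\le10^{2^s}$, and suppose also that any $2s+3$ of the $\ell_i$ are independent. Then, up to a shift, every symmetric module is isomorphic to $\bigoplus_iS_i$ or to $S/(\ell_1\cdots\ell_\delta)$.*

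We first describe $M$ by gluing data. The reflexive hull of the $S_i$-module $M/\ell_iM$ is free of rank one. By symmetry the generators of these hulls have the same degree, which we take to be zero. This gives an inclusion
$$M\subseteq\widetilde M=\bigoplus_iS_i.$$
The quotient has projective dimension at most two, so $M$ is determined by its localizations at primes of height at most two. At such a prime $M$ and $\widetilde M$ agree, except possibly at $\mathfrak p=(\ell_i,\ell_j)$.

There $M_{\mathfrak p}$ maps onto both summands of $\widetilde M_{\mathfrak p}$, and hence contains $\mathfrak p\widetilde M_{\mathfrak p}$. So either $M_{\mathfrak p}=\widetilde M_{\mathfrak p}$, or $M_{\mathfrak p}$ is the preimage of a line in $\kappa(\mathfrak p)^2$ other than the two axes. By symmetry the same alternative holds for all pairs. In the first case $M=\widetilde M$.

In the second case we call $M$ *glued*. The line is spanned by a pair $(a_{ij},a_{ji})$ of nonzero coprime forms of equal degree in $S_{ij}$. This degree $\gamma=\gamma(M)$ is independent of $i,j$. We obtain an exact sequence
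$$0\to M\to\bigoplus_iS_i\to\bigoplus_{i<j}S_{ij}(\gamma)\to C\to0, \tag{2.1}$$
whose middle map sends $(f_i)$ to $(a_{ji}f_i-a_{ij}f_j)$.

No $\ell_k$ with $k\ne i,j$ divides $a_{ij}$. Otherwise the transposition of $i$ and $j$ would show that it also divides $a_{ji}$.

**Lemma 2.2.** *Let $M$ be a glued symmetric module. Then:*

(i) *$\gamma\le(\delta+1)/12$.*

(ii) *If $\gamma=0$ then $M\cong S/(\ell_1\cdots\ell_\delta)$.*

(iii) *The product $T=\ell_3\cdots\ell_\delta$ lies in the ideal $(a_{12},a_{21})$ of $S_{12}$.*

**Proof:** By (2.1), $C$ has projective dimension at most three. So its associated primes have height at most three. Since $a_{ij}$ and $a_{ji}$ are coprime, $C$ vanishes at each prime of height at most three that contains at most two of the forms. The only possible associated primes are therefore the $\mathfrak q=(\ell_i,\ell_j,\ell_k)$.

At $\mathfrak q$ the six relevant forms $a_{ij},a_{ji},\dots$ are units. The element $\ell_k\in S_i$ maps to a unit multiple of $\ell_k\in S_{ij}$, and similarly for the other indices. Thus $C_{\mathfrak q}$ is the cokernel of a $3\times3$ matrix over $\kappa(\mathfrak q)$ of rank at least two. Its length $\varepsilon\in\{0,1\}$ is the same for all triples. Moreover $\varepsilon=1$ exactly when
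$$a_{ij}a_{jk}a_{ki}\equiv a_{ji}a_{kj}a_{ik}\pmod{\mathfrak q}. \tag{2.2}$$

Now $T$ belongs to every $\mathfrak q$, so it annihilates $C$. Since $C$ maps onto a shift of $S_{12}/(a_{12},a_{21})$, this proves (iii).

Write the Hilbert series of $M$ as $h(z)/(1-z)^{m-1}$ with $h(z)=\sum h_rz^r$. All $h_r$ are non-negative, because $M$ is Cohen–Macaulay. By (2.1),
$$h(z)=\delta-\binom\delta2z^{-\gamma}(1-z)+\varepsilon\binom\delta3(1-z)^2+O\bigl((1-z)^3\bigr).$$
Hence
$$\sum h_r=\delta,\qquad\sum rh_r=\binom\delta2,\qquad\sum r^2h_r=(1-2\gamma)\binom\delta2+2\varepsilon\binom\delta3.$$
The Cauchy–Schwarz inequality gives
$$\gamma\ \le\ \frac12+\varepsilon\,\frac{\delta-2}3-\frac{\delta-1}4.$$
For $\varepsilon=0$ the right side is negative. So $\varepsilon=1$, and (i) follows.

If $\gamma=0$, then by (2.2) we can rescale the generators of the $S_i$ so that $a_{ij}=a_{ji}$ for all $i,j$. These are the gluing data of $S/(\ell_1\cdots\ell_\delta)$, which proves (ii). ◇

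Part (iii) writes $T$ as a $2\times2$ determinant. This produces a new symmetric module on a smaller arrangement.

**Lemma 2.3.** *Suppose that $\delta\ge 5$, any five of the $\ell_i$ are independent, and $M$ is glued and not cyclic. Then $\gamma^2\ge\delta-2$. Furthermore, the arrangement $\ell_3,\dots,\ell_\delta$ in $S_{12}$ carries a glued symmetric module $M'$, not cyclic, with*
$$\gamma(M')\le\frac{\gamma^2}{\delta-2}.$$

**Proof:** By Lemma 2.2 we have $\gamma\ge1$, $\delta\ge11$ and $\gamma<\delta-3$. Put $a=a_{12}$ and $b=a_{21}$. We work in $S_{12}$, with indices $k,l\ge3$. The stabilizer of the indices $1,2$ preserves the ideals $(a)$ and $(b)$, and it permutes the other indices arbitrarily.

We claim that $a\notin(\ell_k,\ell_l)$. Otherwise this inclusion holds for all pairs $k\ne l$. The nonzero restriction of $a$ to $\{\ell_3=0\}$ is then divisible by $\delta-3$ pairwise non-proportional linear forms, which exceeds its degree.

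Let $t_k$ be the greatest common divisor of the restrictions of $a$ and $b$ to $\{\ell_k=0\}$. All the $t_k$ have the same degree $e$. Since $T\in(a,b)$, each component of the complete intersection $\{a=b=0\}$ is a hypersurface in some $\{\ell_k=0\}$. Therefore $e\ge1$. By the claim, the subschemes $\{\ell_k=t_k=0\}$ of this complete intersection have no components in common. Bézout's theorem gives
$$(\delta-2)\,e\le\gamma^2.$$

Put $M'=(a,b)/(T)$ and write $T=ua+vb$. Then $M'$ has the minimal presentation matrix
$$\begin{pmatrix}b&u\\-a&v\end{pmatrix},$$
whose determinant is $T$. So $M'$ is a symmetric module and is not cyclic. It is glued, because $a$ generates it at $(\ell_k,\ell_l)$.

Its reflexive hull on $\{\ell_k=0\}$ is generated by $t_k$. The gluing line is therefore spanned by $(a/t_k,a/t_l)$, or equivalently by $(t_l,t_k)$. Hence $\gamma(M')\le e$. ◇

**Proof of Proposition 2.1:** Suppose that $M_0=M$ is glued and not cyclic. Then $\delta\ge11$ by Lemma 2.2, so $s\ge1$. The independence hypothesis allows us to apply Lemma 2.3 successively $s$ times. We get modules $M_j$ on $\delta_j=\delta-2j$ hyperplanes. For $0\le j<s$ the numbers $\gamma_j=\gamma(M_j)$ satisfy
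$$1\le\gamma_j\le\frac{\delta_j+1}{12},\qquad \max(1,\gamma_{j+1})\le\frac{\gamma_j^2}{\delta_{j+1}}.$$
These inequalities force $\delta_j\ge140$.

Put $\rho_j=1.1\,\gamma_j/\delta_{j+1}$. Then $\rho_0<1/10$ and $\rho_{j+1}\le\rho_j^2$. It follows that
$$1\le\gamma_{s-1}^2/\delta_s<\rho_{s-1}^2\,\delta<10^{-2^s}\delta\le1,$$
a contradiction. ◇

## §3. From the matrix to the sheaf

We return to the setting of §1 and assume (1.2). Let $Y_2$ be the variety of triples $(F,x,x')$, where $x\ne x'$ are zeros of $F$. It is a vector bundle over the complement of the diagonal in $X\times X$. So it is irreducible of dimension $N-2$.

Let $\Delta\subset Z$ be the closure of its image. The geometric generic fiber of $\Delta$ over $V_1\times\dots\times V_n$ is the union of the spaces $\{\ell_i=\ell_j=0\}$. Thus $\Delta$ is a prime divisor of $Z$, and a general system in $\Delta$ has finitely many zeros.

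**Lemma 3.1.**

(i) *For $k\ge1$, the locus $Z_k$ where the fibers of $\pi$ have dimension at least $k$ has codimension at least $2k+2$ in $Z$. In particular $\pi$ contracts no divisor.*

(ii) *The map $\pi$ is an isomorphism over the generic point of each prime divisor of $Z$ other than $\Delta$.*

**Proof:** The preimage of $Z_k$ in $Y_2$ is a proper closed subset, and its fibers over $Z_k$ have dimension at least $2k$. So $\dim Z_k\le N-3-2k$, which is (i).

The pairs $(F,x)$ with $x$ singular on $X$ have codimension at least two in $Y$. So do the pairs with $x$ smooth and $dF_0(x),\dots,dF_n(x)$ of rank less than $n$, since these covectors can be chosen freely. Away from $\Delta$ and a subset of codimension two, $\pi$ is therefore finite, unramified and bijective onto the reduced variety $Z$. This gives (ii). ◇

**Lemma 3.2.** *Suppose that $M=H^0(Y,p^*\mathcal O(D))$ is a Cohen–Macaulay $A$-module. Then $\mathcal O(D)$ is a Cohen–Macaulay sheaf and $D$ is determinantal.*

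**Proof:** Put $\mathcal G=p^*\mathcal O(D)$. Over $Z\setminus Z_1$ the map $\pi$ is finite, so $\mathcal G$ is Cohen–Macaulay there. Every $x\in X$ is a zero of some system with finitely many zeros, and $p$ is smooth. Hence $\mathcal O(D)$, and with it $\mathcal G$, is Cohen–Macaulay everywhere.

Suppose that $\bigoplus_{q>0}R^q\pi_*\mathcal G\ne0$. Let $z$ be the generic point of a component of its support. Let $E$ be the fiber over $z$, of dimension $k\ge1$. By Lemma 3.1, the local ring $\mathcal O_{Z,z}$ has dimension $r\ge2k+2$. Let $Y'$ be the base change of $Y$ to this ring.

At all points of $E$ the sheaf $\mathcal G$ has depth at least $r-k>k$. Therefore, for $1\le q\le k$,
$$H^q(Y',\mathcal G)\ \hookrightarrow\ H^q(Y'\setminus E,\mathcal G)\ =\ H^{q+1}_z(M_z)\ =\ 0.$$
The first equality holds because the higher direct images vanish on the punctured spectrum. The second holds because $M_z$ has depth $r>k+1$. For $q>k$ the group $H^q(Y',\mathcal G)$ vanishes by the dimension of the fiber. This contradicts the choice of $z$.

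So $H^q(Y,\mathcal G)=0$ for $q>0$, and the complex of Proposition 1.1 is the minimal free resolution of $M$. Since $M$ has projective dimension one, $D$ is determinantal. ◇

**Proof of Theorem 1.2:** The cokernel $M$ of any determinantal formula is a rank one maximal Cohen–Macaulay module on $Z$. Embed it in $\mathbf C(Z)=\mathbf C(Y)$. It is the intersection of its localizations at the prime divisors of $Z$.

On the normal variety $Y$, the module $M$ generates in codimension one a sheaf $\mathcal O_Y(B)$. Every divisor class on a vector bundle comes from the base. After multiplying the embedding by a rational function, we may thus assume $B=p^*D$. By Lemma 3.1, the inclusion
$$M\subseteq\widetilde M:=H^0(Y,p^*\mathcal O(D)) \tag{3.1}$$
is an equality at every prime divisor of $Z$ other than $\Delta$.

Now extend scalars to $S=\overline K[V_0]$, graded by the degree in $F_0$. Then $Y$ becomes the disjoint union of the hyperplanes $\{\ell_i=0\}$. The Galois action makes $M\otimes S$ a symmetric module, and (3.1) becomes its inclusion in $\bigoplus S_i$. By (1.2) and Proposition 2.1, either this inclusion is an equality or $M\otimes S$ is cyclic.

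In the second case $\Phi(0,F_1,\dots,F_n)$ has corank one, contrary to our hypothesis. In the first case (3.1) is an equality at $\Delta$, and so $M=\widetilde M$. By Lemma 3.2, $D$ is determinantal.

It remains to compare the gradings. The graded module $\mathrm{Hom}_A(M,\widetilde M)$ is free of rank one over $H^0(Y,\mathcal O_Y)$, an $\mathbf N^{n+1}$-graded ring whose degree zero part is $\mathbf C$. So it has a homogeneous generator. This gives an isomorphism $M\cong\widetilde M$ that is graded up to a shift, and the minimal resolutions $\Phi$ and $\Phi_D$ are equivalent.

Finally, $\widetilde M$ determines $p^*\mathcal O(D)$ wherever $\pi$ is finite, and thus in codimension one. So it determines the class of $D$. ◇

**Proof of Theorem 1.3:** Keep the notation above. We must show that $M$ is cyclic if (3.1) is strict at $\Delta$. In that case $M\otimes S$ is cyclic, and the same holds with any $F_i$ in the role of $F_0$.

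Let $u\in\mathbf C(Y)$ generate $M$ at $\Delta$. It is a unit along the divisor of $Y$ over $\Delta$, because that divisor dominates $X$. Consider the rational function
$$g=u(F,x)/u(F,x')$$
on $Y_2$. On $\{\ell_i=\ell_j=0\}$ it is the gluing ratio $a_{ij}/a_{ji}$ of §2. As $M\otimes S$ is cyclic, these ratios do not involve $F_0$ and they satisfy (2.2). By symmetry $g$ involves none of the $F_i$. So $g$ is a function on $X\times X$, and
$$g(\xi_1,\xi_2)\,g(\xi_2,\xi_3)\,g(\xi_3,\xi_1)=1. \tag{3.2}$$

The systems $(F_1,\dots,F_n)$ with three marked non-collinear zeros form a vector bundle over an open subset of $X^3$. Its total space has dimension $\dim V^n$. Since $\xi_1,\xi_2,\xi_3$ are not collinear, they define the generic point of this space, and hence the generic point of $X^3$. Thus (3.2) is an identity on $X^3$. Fixing a general third point gives $g(x,x')=f(x)/f(x')$ for some $f\in\mathbf C(X)$.

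Divide the embedding of $M$ by $f$ and change $D$ accordingly. We obtain
$$M=\{\,v\in\widetilde M\ :\ v(F,x)=v(F,x')\text{ on }Y_2\,\}. \tag{3.3}$$
If $D=0$, then (3.3) agrees with $A/(\mathcal R)$ in codimension one. Both modules are Cohen–Macaulay, so they are equal and $M$ is cyclic.

Suppose instead that a prime divisor $E$ occurs in $D$ with coefficient $a\ne0$. Choose general points $x,x'\in E$ and a general system $F$ vanishing at both. By (1.5), the zero scheme of $F$ consists of these two reduced points. So the completion of $Z$ at $F$ has two smooth branches, which meet along the completion of $Y_2$ at $(F,x,x')$.

Let $t$ and $t'$ be local equations of $E$ at $x$ and $x'$. They form a regular sequence on $Y_2$, which is smooth over $X\times X$. By (3.3), the completion of $\widetilde M/M$ at $F$ is the fractional ideal
$$(t^{-a},t'^{-a})\ \cong\ (t^{|a|},t'^{|a|})$$
of a regular local ring of dimension $N-2$. It has depth $N-3$. But $M$ and $\widetilde M$ both have depth $N-1$ at $F$, so their quotient has depth at least $N-2$. This contradiction completes the proof. ◇

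## §4. Determinantal formulas for sparse resultants

Let $P=\{m\in\mathbf R^n:\langle m,\eta_i\rangle+b_i\ge0\}$ be a lattice polytope of dimension $n\ge2$, with primitive inner facet normals $\eta_i$ and normal fan $\Sigma$. Let $X$ be its toric variety and $D_i$ the invariant prime divisors. As in [CDS], put $\beta=\sum b_iD_i$ and $\beta_0=\sum D_i$. We write $\mathcal R_P$ for the resultant of $n+1$ generic Laurent polynomials with support $P\cap\mathbf Z^n$.

Call $P$ *admissible* if $\beta$ is very ample and the embedding satisfies (1.2) and (1.5). For every $P$ and every $k\ge n$, the multiple $kP$ is admissible by Lemma 1.4. Indeed, it is normal and its toric ideal is generated by quadrics [BGT, Theorem 1.3.3]. The embedded variety contains no lines, and its codimension is at least $\binom{2n}n-n-1\ge3$.

For $D=\sum a_iD_i$ and $m\in\mathbf Z^n$ let
$$U(D,m)=\bigcup_{\sigma\in\Sigma}\mathrm{conv}\{\eta_i\in\sigma\ :\ \langle m,\eta_i\rangle+a_i<0\}.$$
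By [CLS, Theorem 9.1.3],
$$H^q(X,\mathcal O(D))=\bigoplus_{m\in\mathbf Z^n}\widetilde H^{q-1}(U(D,m),\mathbf C). \tag{4.1}$$

**Theorem 4.1.** *Let $P$ be admissible. The determinantal formulas for $\mathcal R_P$ of size greater than one correspond, up to equivalence, to the classes $D$ with the following property: for $0\le j\le n+1$ and all $m\in\mathbf Z^n$, the space $U(D-j\beta,m)$ has reduced cohomology only in degrees $j-2$ and $j-1$.*

*For each such class there are effective invariant divisors $E,E'$ with*
$$E\sim D+\beta,\qquad E+E'\sim(n+3)\beta-\beta_0. \tag{4.2}$$
*In particular there are only finitely many formulas.*

**Proof:** The first assertion is Theorem 1.3 together with (4.1).

If $D$ is determinantal, then $H^q(\mathcal O(D+(1-q)\beta))=0$ for all $q>0$. By Castelnuovo–Mumford regularity, $\mathcal O(D+\beta)$ is globally generated. This gives $E$. By Lemma 3.2 the sheaf $\mathcal O(D)$ is Cohen–Macaulay, so Serre duality shows that $(n+1)\beta-\beta_0-D$ is determinantal too. This gives $E'$.

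A divisor class contains only finitely many effective invariant divisors, so there are finitely many possibilities for $E$. ◇

Call a formula *pure* if it has size greater than one and all its nonzero entries have the same total degree. This includes formulas of Sylvester type, with linear entries, and of Bézout type, with entries of degree one in each $F_i$.

Since $\mathcal R$ is irreducible, a formula cannot split into diagonal blocks. So in a pure formula each of $W_0$ and $W_1$ is generated in a single total degree. By (1.3), if such a formula is equivalent to $\Phi_D$, then
$$H^*(X,\mathcal O(D-j\beta))=0\quad\text{for } n\text{ values } j\in\{0,\dots,n+1\}. \tag{4.3}$$

**Theorem 4.2.** *For any lattice polytope $P$ of dimension $n\ge2$ the following are equivalent:*

(i) *$P$ is a parallelepiped.*

(ii) *For all $k\ge n$, the resultant $\mathcal R_{kP}$ has formulas of Sylvester type and of Bézout type.*

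(iii) *For infinitely many $k$, the resultant $\mathcal R_{kP}$ has a pure formula.*

The proof rests on a lemma in convex geometry. Let $h_P$ be the convex function that is linear on the cones of $\Sigma$ and satisfies $h_P(\eta_i)=b_i$.

A continuous function $\varphi$ that is linear on the cones of $\Sigma$ will be called *acyclic* if the set $\{\varphi+m<0\}$ has no reduced cohomology for generic linear functions $m$. The empty set does not qualify. The homotopy type of this set depends only on the signs of $\varphi+m$ on the rays. Indeed, the covering by cones shows that it is homotopy equivalent to the space $U$ formed from the negative rays as above.

Given such a piecewise linear function $\psi$ and an edge $e$ of $P$, let $\lambda_e$ be the unique number for which $\psi-\lambda_eh_P$ is linear across the wall normal to $e$. The role of opposite rays in the next proof is familiar from the study of line bundles without cohomology [W], [BW].

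**Lemma 4.3.** *Let $P$ be a polytope of dimension $n\ge1$. Suppose that $\psi-th_P$ is acyclic for $n$ real values $t_1<\dots<t_n$. Then $P$ is a parallelepiped, each $\lambda_e$ is one of the $t_i$, and two edges have the same value exactly when they are parallel.*

**Proof:** For $n=1$, a function is acyclic exactly when it is linear, and the claim follows. We proceed by induction.

Let $\eta$ be a facet normal. After subtracting a linear function, any $\varphi$ induces near $\eta$ a piecewise linear function $\varphi^\eta$ on the normal fan of that facet. We claim:
$$\varphi\text{ acyclic and }\varphi(\eta)+\varphi(-\eta)\ne0\quad\Longrightarrow\quad\varphi^\eta\text{ acyclic}. \tag{4.4}$$

Triangulate $\Sigma$ without adding rays. Choose $m$ generic subject to $(\varphi+m)(\eta)=0$. Then $\varphi+m$ is nonzero on all other rays; for $-\eta$ this is our hypothesis. Small perturbations of $m$ make the value at $\eta$ either positive or negative, and change no other sign.

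The two resulting subcomplexes spanned by the negative rays have no reduced cohomology. The second arises from the first by attaching a cone over the negative part of the link of $\eta$. By the Mayer–Vietoris sequence, that part has no reduced cohomology either. This proves (4.4).

Since $h_P(\eta)+h_P(-\eta)>0$, the hypothesis of (4.4) holds for at least $n-1$ of the functions $\psi-t_ih_P$. By induction, the conclusion of the lemma holds for every facet of $P$. In particular all $\lambda_e$ lie in $\{t_1,\dots,t_n\}$.

Suppose $n=2$. Then $\psi-t_1h_P$ is convex. It equals $h_Q$ for a possibly degenerate polygon $Q$ with edges $(\lambda_e-t_1)e$. An interior point of $Q$ would make the negative set empty, so $Q$ has none. Thus all edges with $\lambda_e=t_2$ are parallel.

In the same way $t_2h_P-\psi$ is convex. If its polygon had an interior point, some negative set of $\psi-t_2h_P$ would be the whole punctured plane. Thus all edges with $\lambda_e=t_1$ are parallel, and $P$ is a parallelogram as claimed.

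Suppose $n\ge3$. Every two-dimensional face is a parallelogram, on which opposite edges have equal values and adjacent edges have different values. A polytope whose two-dimensional faces are centrally symmetric is a zonotope [Bo].

In a zonotope, all edges of a given direction are linked by a chain of two-dimensional faces, so they have the same value. Any two edge directions occur together in a two-dimensional face, so they have different values. Hence there are at most $n$ directions, and $P$ is a parallelepiped. ◇

**Proof of Theorem 4.2:** Assume (i). Let $D_i,D_i'$ be the pairs of opposite facets of $kP$, for $i=1,\dots,n$, and let $w_i$ be their lattice distances. Given integers $t_1<\dots<t_n$, put $D=\sum(t_iw_i-1)D_i$.

Each space $U(D-jk\beta,m)$ is a join of $n$ sets, one for each pair, consisting of zero, one or two points. The two integers whose signs define the $i$-th set add up to $(t_i-j)w_i-1$. So that set has at most one point if $j<t_i$, exactly one if $j=t_i$, and at least one if $j>t_i$.

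By (4.1), $\mathcal O(D-jk\beta)$ has no cohomology if $j$ is one of the $t_i$. Otherwise it has cohomology only in degree $\#\{i:t_i<j\}$. The choice $t_i=i+1$ gives a Sylvester formula, and $t_i=i$ gives a Bézout formula. This proves (ii), which implies (iii).

Assume (iii). For infinitely many $k$ there is a divisor $D^{(k)}=\sum a_i^{(k)}D_i$ that is determinantal for $k\beta$ and satisfies (4.3) with $k\beta$ in place of $\beta$. By (4.2) we can choose it so that $a_i^{(k)}=O(k)$. Pass to a subsequence along which the values $t_1,\dots,t_n$ in (4.3) are fixed and each $a_i^{(k)}/k$ tends to a limit $a_i$.

The sheaves $\mathcal O(D^{(k)})$ are Cohen–Macaulay. A normal affine semigroup ring has only finitely many classes of Cohen–Macaulay divisorial ideals [BG, Corollary 5.2]. So on the rays of each maximal cone, the numbers $a_i^{(k)}$ differ by a bounded amount from the values of a linear function. Hence there is a continuous function $\psi$, linear on the cones of $\Sigma$, with $\psi(\eta_i)=a_i$.

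Fix $t\in\{t_1,\dots,t_n\}$ and a generic $m\in\mathbf R^n$. Choose lattice points $m_k$ with $m_k/k\to m$. For large $k$, the numbers $\langle m_k,\eta_i\rangle+a_i^{(k)}-tkb_i$ have the same signs as the values $(\psi-th_P+m)(\eta_i)$. By (4.1) and (4.3), the function $\psi-th_P$ is acyclic. Lemma 4.3 now gives (i). ◇

The proof does not give an explicit value of $k$ beyond which pure formulas cease to exist. For products of simplices the answer is exact. Consider $n+1$ forms of multidegree $(d_1,\dots,d_r)$ on $\mathbf P^{l_1}\times\dots\times\mathbf P^{l_r}$, where $n=\sum l_i$. The numbers $l_i-\lceil l_i/d_i\rceil$ are called the *defects*.

**Corollary 4.4.** *Suppose that $l_i\ge2$ and $d_i\ge2$ for some $i$. Then the multihomogeneous resultant has no pure formula. It has a determinantal formula of size greater than one if and only if all defects are at most two.*

**Proof:** The Segre–Veronese variety has codimension at least three, and its ideal is generated by quadrics. Each linear space in it lies in a fiber of the projection to $\mathbf P^{l_i}$, so it has codimension at least two. By Lemma 1.4 and Theorem 1.3, every formula of size greater than one comes from a determinantal line bundle $\mathcal O(m_1,\dots,m_r)$. Weyman and Zelevinsky proved that such a bundle exists exactly when all defects are at most two; see [WZ] and [DE, §3].

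By the Künneth formula, the $j$-th twist has no cohomology only if $-l_\nu\le m_\nu-jd_\nu\le-1$ for some $\nu$. This happens for at most $\sum\lceil l_\nu/d_\nu\rceil<n$ values of $j$. So (4.3) fails. ◇

In all remaining cases, Sturmfels and Zelevinsky [SZ] constructed formulas of Sylvester type. Corollary 4.4 shows that their list of multidegrees is complete.

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, *Geometry of Algebraic Curves*, Volume I, Springer, 1985.

[Be] A. Beauville, *Determinantal hypersurfaces*, Michigan Math. J. **48** (2000) 39–64.

[Bo] E. Bolker, *A class of convex bodies*, Trans. Amer. Math. Soc. **145** (1969) 323–345.

[BW] L. Borisov and C. Wang, *On H-trivial line bundles on toric DM stacks of dim ≥ 3*, arXiv:1904.00799.

[BG] W. Bruns and J. Gubeladze, *Divisorial linear algebra of normal semigroup rings*, Algebr. Represent. Theory **6** (2003) 139–168.

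[BGT] W. Bruns, J. Gubeladze and N. V. Trung, *Normal polytopes, triangulations, and Koszul algebras*, J. Reine Angew. Math. **485** (1997) 123–160.

[CDS] E. Cattani, A. Dickenstein and B. Sturmfels, *Residues and resultants*, J. Math. Sci. Univ. Tokyo **5** (1998) 119–148.

[CLS] D. Cox, J. Little and H. Schenck, *Toric Varieties*, American Mathematical Society, 2011.

[DE] A. Dickenstein and I. Emiris, *Multihomogeneous resultant formulae by means of complexes*, J. Symbolic Comput. **36** (2003) 317–342.

[E] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. **260** (1980) 35–64.

[ES] D. Eisenbud and F.-O. Schreyer, *Resultants and Chow forms via exterior syzygies*, with an appendix by J. Weyman, J. Amer. Math. Soc. **16** (2003) 537–579.

[GKZ] I. Gel'fand, M. Kapranov and A. Zelevinsky, *Discriminants, Resultants and Multidimensional Determinants*, Birkhäuser, 1994.

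[Kh] A. Khetan, *Exact matrix formula for the unmixed resultant in three variables*, J. Pure Appl. Algebra **198** (2005) 237–256.

[KS] M. Kummer and E. Shamovich, *Real fibered morphisms and Ulrich sheaves*, J. Algebraic Geom. **29** (2020) 167–198.

[SZ] B. Sturmfels and A. Zelevinsky, *Multigraded resultants of Sylvester type*, J. Algebra **163** (1994) 115–127.

[W] C. Wang, *On H-trivial line bundles on toric DM stacks of dimension two*, arXiv:1812.01758.

[WZ] J. Weyman and A. Zelevinsky, *Determinantal formulas for multigraded resultants*, J. Algebraic Geom. **3** (1994) 569–597.
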